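\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\title{Dynamic Universality of Signature Controlled Differential\\ Equations via Exit Times and Repeated Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carrondo, Cuchiero, Hager and Harang proved that signature controlled differential equations (Sig-CDEs) approximate path-dependent controlled differential equations in H\"older norm, uniformly over bounded sets of controls and initial histories. We give a short proof under the same hypotheses. An exit-time argument identifies in advance one compact set on which the vector field has to be approximated. On that set we use polynomials in the repeated time integrals of the path, which turns each approximating Sig-CDE into an ordinary differential equation of linear growth. The solution of the target equation is obtained as the limit of the approximations, so no separate existence theory is needed, and neither is the weighted Stone--Weierstrass theorem. The variant that is global in the control follows by a diagonal argument. On bounded sets of data, the proof also gives convergence in the Lipschitz norm and removes the growth condition on the activation function.
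\end{abstract}

\tableofcontents

\section{Introduction}

In a differential equation with memory, the velocity at a given time is a function of the whole trajectory up to that time. The state of such a system is a path. For simulation or learning, one would like to replace this path by finitely many numbers that are updated as the trajectory unfolds. We consider this problem for the \emph{path-dependent controlled differential equation} (CDE)
\begin{equation}\label{eq:target}
\dd y_t=f(t,y_{\cdot\wedge t})\dd x_t,\quad t\in[T_0,T_1],\qquad y|_{[0,T_0]}=w,
\end{equation}
with a Lipschitz control $x$ in $\RR^d$, a H\"older continuous history $w$ in $\RR^m$, and a functional $f$ with values in $\RR^{m\times d}$.

Carrondo, Cuchiero, Hager and Harang \cite{CCHH} showed that the signature $S(\hat y)$ of the time-augmented path $\hat y_t=(t,y_t)$ provides such numbers. Their approximating systems are the \emph{Sig-CDEs}
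\begin{equation}\label{eq:sig}
\dd y^i_t=\sum_{j=1}^d\Big(c_0+c_1\sigma\big(\langle\ell^{ij},S(\hat y)_{0,t}\rangle\big)\Big)\dd x^j_t,\quad t\in[T_0,T_1],\qquad y|_{[0,T_0]}=w,
\end{equation}
where $\sigma$ is a fixed activation function and each $\ell^{ij}$ involves finitely many signature coordinates. Their \emph{dynamic universal approximation theorem} \cite[Theorem 4.7]{CCHH} says that solutions of \eqref{eq:sig} approximate the solution of \eqref{eq:target}, uniformly over bounded sets of data $(x,w)$. A companion result \cite[Theorem 4.11]{CCHH} treats all controls at once in a weighted norm.

The proof in \cite{CCHH} has two stages. The first is a well-posedness theory for \eqref{eq:target} on H\"older spaces, built from Schauder's theorem, a continuation criterion, a pasting lemma and a stability estimate. The second approximates $f$ on the whole path space, using Tietze's theorem, estimates for the signature map and the weighted Stone--Weierstrass theorem of \cite{CST}. The reason given for working globally is a circularity: a compact set on which $f$ is approximated has to contain the approximating solutions, and these depend on the approximation. For bounded $\sigma$, a shorter second stage is given in \cite[Corollary 4.8]{CCHH}.

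Our proof rests on three observations.
\begin{enumerate}
\item \emph{An exit time removes the circularity.} A vector field within distance $1$ of $f$ on a H\"older ball inherits a linear growth bound on that ball. If the radius exceeds the resulting a priori bound, no solution can leave the ball, whatever the field does outside.
\item \emph{Repeated time integrals suffice.} Polynomials in $t$ and the repeated integrals of $y-y_0$ are linear in the signature and dense on the ball. With these, \eqref{eq:sig} is an ordinary differential equation (ODE) to which the Picard--Lindel\"of theorem applies.
\item \emph{The approximations construct the target.} The estimate that bounds the error also shows that the approximating solutions form a Cauchy sequence, and that \eqref{eq:target} has at most one solution.
\end{enumerate}
In this way we obtain:
\begin{enumerate}[(i)]
\item the theorem \cite[Theorem 4.7]{CCHH}, including the well-posedness of \eqref{eq:target} and \eqref{eq:sig}, with convergence in the Lipschitz norm (Theorem \ref{thm:main});
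\item its extension to activations of arbitrary growth, including the identity (Corollary \ref{cor:activation});
\item the global theorem \cite[Theorem 4.11]{CCHH}, without its additional assumption that $f$ be globally Lipschitz (Theorem \ref{thm:global}).
\end{enumerate}
No result of \cite{CCHH} is used. The outside inputs are the shuffle identity and the four textbook theorems stated in Appendix \ref{app}. We do not treat the separate results of \cite{CCHH} on limit tensor spaces and step-$N$ groups.

\subsection{Related Literature}

The closest work is \cite{CCHH}. We take from it the setting, the statements, the idea of inverting the activation before approximating, and the use of a stability estimate to pass from vector fields to solutions. The other ingredients also have precedents, which we group by theme.

\paragraph{Ordinary and functional differential equations.}
Constructing a solution as the limit of a Cauchy sequence of approximate solutions is classical; see \cite[Chapter 1]{CL}. So is the exit-time argument, which Teshima et al.\ \cite[Lemma 2]{Teshima} used to prove universality of neural ODEs. Path-dependent ODEs are studied in Sobolev norms in \cite{CK}, and a Gr\"onwall lemma for H\"older norms appears in \cite{DH}. Replacing a memory term by a chain of linear equations is known as the linear chain trick \cite{MacDonald}.

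\paragraph{Signatures and polynomial readouts.}
Universality of signatures on compact sets is a standard application of the Stone--Weierstrass theorem \cite{LLN}, and \cite{CST} extends it to weighted spaces. That time moments make the time-augmented signature injective is also known; see \cite[Lemma 2.6]{CGS}. Boyd and Chua \cite{BC} approximated input--output operators by a linear system followed by a polynomial readout. Lemma \ref{lem:dense} is a version of their idea, which we then use inside a feedback loop.

\paragraph{Stochastic dynamics.}
Dynamic approximation results are available for neural stochastic differential equations, through approximation under a linear growth constraint \cite{KPT}, and for signature McKean--Vlasov equations, through weighted approximation \cite{BOT}. Our confinement argument uses a deterministic bound on $\dot x$, and we make no claim about those settings.

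\section{Preliminaries}

Section \ref{sec:paths} introduces the compact sets on which we work, and Section \ref{sec:sig} the functionals with which we approximate. Throughout, as in \cite{CCHH},
\[
0\le T_0<T_1,\qquad \tfrac12<\alpha<1,\qquad 0<\beta<\alpha .
\]
Vectors and matrices carry the Euclidean norm. We fix a starting point $w_0\in\RR^m$.

\subsection{H\"older Path Spaces}\label{sec:paths}

For $0<\gamma\le1$ write
\[
\|y\|_{\gamma;t}=\sup_{0\le r<s\le t}\frac{|y_s-y_r|}{(s-r)^\gamma},\qquad \|y\|_\gamma=\|y\|_{\gamma;T_1},\qquad [y]_t=\|y\|_{\alpha;t},
\]
with $\|y\|_{\gamma;0}=0$. The stopped path $y_{\cdot\wedge t}$ satisfies $\|y_{\cdot\wedge t}\|_\gamma=\|y\|_{\gamma;t}$. Let $C^\alpha$ be the set of $\alpha$-H\"older paths $[0,T_1]\to\RR^m$. The space of stopped paths is $\Lambda=\{(t,y_{\cdot\wedge t}):t\in[0,T_1],\ y\in C^\alpha\}$, with the metric
\[
|t-s|+|y_0-z_0|+\|y_{\cdot\wedge t}-z_{\cdot\wedge s}\|_\beta .
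\]
For a function $g$ on $\Lambda$ we abbreviate $g(t,y_{\cdot\wedge t})$ to $g(t,y)$. For $R>0$ put
\[
H_R=\{y\in C^\alpha:y_0=w_0,\ [y]_{T_1}\le R\},\qquad
K_R=\{(t,y_{\cdot\wedge t}):t\in[0,T_1],\ y\in H_R\}.
\]
A path starting at $w_0$ has $(t,y_{\cdot\wedge t})\in K_R$ exactly when $[y]_t\le R$.

\begin{lemma}\label{lem:compact}
The set $H_R$ is compact in the $\beta$-H\"older topology, and $(t,y)\mapsto(t,y_{\cdot\wedge t})$ is continuous from $[0,T_1]\times H_R$ to $\Lambda$. In particular, $K_R$ is compact.
\end{lemma}

\begin{proof}
Use the uniform norm first. Then $H_R$ is closed, hence compact by Arzel\`a--Ascoli, and stopping is a continuous map $[0,T_1]\times H_R\to H_R$ because $\|y_{\cdot\wedge t}-z_{\cdot\wedge s}\|_\infty\le\|y-z\|_\infty+R|t-s|^\alpha$. Uniform and $\beta$-H\"older convergence agree on $H_R$, since $\|u\|_\beta\le(2\|u\|_\infty)^{1-\beta/\alpha}\|u\|_\alpha^{\beta/\alpha}$.
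\end{proof}

\subsection{Path Signatures and Repeated Integrals}\label{sec:sig}

For $y\in C^\alpha$ let $\hat y^0_t=t$ and $\hat y^i_t=y^i_t$ for $1\le i\le m$. The coordinates of the signature $S(\hat y)_{0,t}$ are indexed by words $v$ in the letters $0,\dots,m$ and are defined by the Young integrals
\[
S^\varnothing_t=1,\qquad S^{va}_t=\int_0^tS^v_s\dd\hat y^a_s .
\]
An element $\ell$ of the tensor algebra $T(\RR^{m+1})$ is a finitely supported family of real numbers $(\ell_v)$, and $\langle\ell,S(\hat y)_{0,t}\rangle=\sum_v\ell_vS^v_t$. The \emph{shuffle identity} \cite{Ree}, \cite[Chapter 2]{LCL} says that $S^u_tS^v_t$ is a finite linear combination of coordinates, with coefficients independent of $t$ and $y$. It follows by induction on the total length of the words from the product rule $\dd(S^{ua}S^{vb})=S^uS^{vb}\dd\hat y^a+S^{ua}S^v\dd\hat y^b$.

Define the repeated integrals
\begin{equation}\label{eq:I}
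I_0(t,y)=y_t-y_0,\qquad I_{k+1}(t,y)=\int_0^tI_k(s,y)\dd s=\int_0^t\frac{(t-s)^k}{k!}(y_s-y_0)\dd s .
\end{equation}
A \emph{polynomial functional} is a function $P(t,I_0(t,y),\dots,I_N(t,y))$ on $\Lambda$, where $N\ge0$ and $P$ is a real polynomial in $1+m(N+1)$ variables.

\begin{lemma}\label{lem:dense}
Every polynomial functional is continuous on $\Lambda$ and equals $\langle\ell,S(\hat y)_{0,t}\rangle$ for some $\ell\in T(\RR^{m+1})$. Polynomial functionals are uniformly dense in $C(K_R,\RR)$.
\end{lemma}

\begin{proof}
Continuity follows from \eqref{eq:I}, since convergence in $\Lambda$ implies uniform convergence of the stopped paths. We have $t=S^0_t$ and $I^i_k(t,y)=S^{i0\cdots0}_t$, with $k$ zeros, so the shuffle identity provides $\ell$.

Polynomial functionals form an algebra containing the constants. Suppose they all agree at two points of $K_R$. These points then have the same time $t$, and their paths $y,z$ satisfy $y_0=z_0$ and $\int_0^t(t-s)^k(y_s-z_s)\dd s=0$ for all $k\ge0$. As polynomials are dense in $C([0,t])$, we get $y=z$ on $[0,t]$. The algebra therefore separates points, and Stone--Weierstrass applies.
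\end{proof}

\section{Path-Dependent Controlled Differential Equations}

We impose on $f:\Lambda\to\RR^{m\times d}$ the hypotheses of \cite{CCHH}:
\begin{enumerate}
\item[(F1)] $f$ is continuous.
\item[(F2)] For each set $K\subset C^\alpha$ that is compact in the $\beta$-H\"older topology there is $L$ such that $|f(t,y)-f(t,z)|\le L(|y_0-z_0|+\|y-z\|_{\beta;t})$ for all $t$ and all $y,z\in K$.
\item[(F3)] There is $C_f$ such that $|f(t,y)|\le C_f(1+|y_0|+\|y\|_{\beta;t})$ on $\Lambda$.
\end{enumerate}
Since $\|u\|_{\beta;t}\le T_1^{\alpha-\beta}[u]_t$ and $H_R$ is compact, there are constants $C_0$ and $L_R$ with
\begin{align}
|f(t,y)|&\le C_0(1+[y]_t)&&\text{if }y_0=w_0,\label{eq:growth}\\
|f(t,y)-f(t,z)|&\le L_R[y-z]_t&&\text{if }y,z\in H_R.\label{eq:lip}
\end{align}
Fix $B_w>0$. For $B_x\ge0$ let $\cD(B_x)$ be the set of pairs $(x,w)$, with $x:[0,T_1]\to\RR^d$ and $w:[0,T_0]\to\RR^m$, such that
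\[
|x_0|+\|x\|_1\le B_x,\qquad w\text{ starts at }w_0,\qquad [w]_{T_0}\le B_w .
\]
Given a continuous $g:\Lambda\to\RR^{m\times d}$ and data $(x,w)$, a \emph{solution for $g$} is a path $y\in C^\alpha$ with
\begin{equation}\label{eq:sol}
y|_{[0,T_0]}=w,\qquad y_t=w_{T_0}+\int_{T_0}^tg(s,y)\dd x_s,\quad t\in[T_0,T_1].
\end{equation}
The integrand is continuous in $s$ by Lemma \ref{lem:compact}. Hence $y$ is Lipschitz on $[T_0,T_1]$, with $\dot y_t=g(t,y)\dot x_t$ almost everywhere.

The following proposition is all we need to know about such equations. It asks nothing of the perturbed vector fields outside $K_R$ except continuity.

\begin{proposition}\label{prop:compare}
Assume {\rm(F1)--(F3)} and fix $B_x>0$. There are constants $R$ and $\kappa$ with the following property. Let $g,\tilde g:\Lambda\to\RR^{m\times d}$ be continuous, with
\[
\sup_{K_R}|g-f|\le\varepsilon\le1,\qquad\sup_{K_R}|\tilde g-f|\le\tilde\varepsilon\le1 .
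\]
If $y$ and $\tilde y$ are solutions for $g$ and $\tilde g$ with the same data in $\cD(B_x)$, then
\[
y,\tilde y\in H_R\qquad\text{and}\qquad\|y-\tilde y\|_1\le\kappa(\varepsilon+\tilde\varepsilon).
\]
\end{proposition}

Both conclusions come from one form of Gr\"onwall's inequality. Set $p=1/(1-\alpha)$ and $G(a)=2\exp((2a)^pT_1/p)$.

\begin{lemma}\label{lem:gronwall}
Let $u\in C^\alpha$ be Lipschitz on $[T_0,T_1]$. Then $t\mapsto[u]_t$ is continuous on $[T_0,T_1]$. If $a,b\ge0$, $\tau\in[T_0,T_1]$ and $|\dot u_t|\le a(b+[u]_t)$ for almost every $t\in[T_0,\tau]$, then
\[
b+[u]_\tau\le G(a)\big(b+[u]_{T_0}\big).
\]
\end{lemma}

\begin{proof}
Let $T_0\le s\le t$. H\"older's inequality gives $|u_{r'}-u_r|\le|r'-r|^\alpha\|\dot u\|_{L^p(s,t)}$ for $r,r'\in[s,t]$. Splitting increments at $s$, we obtain
\[
0\le[u]_t-[u]_s\le\|\dot u\|_{L^p(s,t)},
\]
which proves continuity. With $s=T_0$ and $h(t)=b+[u]_t$, it also gives $h(t)\le h(T_0)+a\|h\|_{L^p(T_0,t)}$ for $t\le\tau$. Thus
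\[
h(t)^p\le2^ph(T_0)^p+(2a)^p\int_{T_0}^th(s)^p\dd s,
\]
and the ordinary Gr\"onwall inequality applies to $h^p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Put $R=(1+B_w)\,G(B_x(1+C_0))$, so that $[y]_{T_0}\le B_w<R$. Suppose $[y]_{T_1}>R$. By continuity, $[y]_\tau=R$ for some $\tau>T_0$. For $t\le\tau$ the stopped path lies in $K_R$, where $|g|\le1+|f|$. By \eqref{eq:growth},
\[
|\dot y_t|\le B_x(1+C_0)(1+[y]_t)\qquad\text{for almost every }t\in[T_0,\tau].
\]
Lemma \ref{lem:gronwall} now gives $1+R\le R$, a contradiction. So $y\in H_R$, and likewise $\tilde y\in H_R$.

Next let $u=y-\tilde y$, $b=\varepsilon+\tilde\varepsilon$ and $a=B_x(1+L_R)$. By \eqref{eq:lip}, almost everywhere on $[T_0,T_1]$,
\[
|\dot u_t|\le B_x\big(\varepsilon+|f(t,y)-f(t,\tilde y)|+\tilde\varepsilon\big)\le a(b+[u]_t).
\]
Since $u=0$ on $[0,T_0]$, Lemma \ref{lem:gronwall} bounds the right-hand side by $aG(a)b$. Take $\kappa=aG(a)$.
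\end{proof}

\section{Signature Controlled Differential Equations}

Given $\sigma:\RR\to\RR$ and constants $c_0,c_1$, write $\rho=c_0+c_1\sigma$. We use vector fields
\begin{equation}\label{eq:field}
g(t,y)=\rho\big(P(t,I_0(t,y),\dots,I_N(t,y))\big),
\end{equation}
where $P$ is an $m\times d$ matrix of polynomials and $\rho$ acts entrywise. By Lemma \ref{lem:dense}, equation \eqref{eq:sol} for such a field is a Sig-CDE of the form \eqref{eq:sig}. The growth condition on $\sigma$ in \cite{CCHH} is
\begin{equation}\label{eq:log}
|\sigma(s)|\le C_\sigma\big(1+\log(1+|s|)\big),\qquad s\in\RR .
\end{equation}

\subsection{Well-Posedness}

\begin{lemma}\label{lem:ode}
Let $\sigma$ be locally Lipschitz and let $g$ be as in \eqref{eq:field}. For each Lipschitz control and each $\alpha$-H\"older history there is at most one solution for $g$. If \eqref{eq:log} holds, there is exactly one, and $[y]_{T_1}$ is bounded on each set of data $\cD(r)$.
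\end{lemma}

\begin{proof}
Consider the ODE on $[T_0,T_1]$ for $Z=(Z^0,\dots,Z^N)\in(\RR^m)^{N+1}$ given by
\begin{equation}\label{eq:ode}
\dot Z^0_t=\rho\big(P(t,Z_t)\big)\dot x_t,\qquad\dot Z^k_t=Z^{k-1}_t\quad(1\le k\le N),\qquad Z^k_{T_0}=I_k(T_0,w).
\end{equation}
If $y$ is a solution for $g$, then $Z^k_t=I_k(t,y)$ solves \eqref{eq:ode}. Conversely, given a solution $Z$, extend $w$ to $[0,T_1]$ by $y_t=w_{T_0}+Z^0_t-Z^0_{T_0}$ for $t\ge T_0$. Then $y\in C^\alpha$, and $Z^k_t=I_k(t,y)$ by induction on $k$, so $y$ is a solution for $g$.

The right-hand side of \eqref{eq:ode} is locally Lipschitz in $Z$, uniformly in $t$, which gives uniqueness. Under \eqref{eq:log} it is at most a constant times $(1+\|x\|_1)(1+|Z|)$, because $\log(1+|P(t,Z)|)$ grows at most linearly in $|Z|$. Hence the solution exists on $[T_0,T_1]$, and $Z$ and $\dot y=\dot Z^0$ are bounded uniformly over $\cD(r)$; see Appendix \ref{app}(d).
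\end{proof}

\subsection{Dynamic Universal Approximation}

\begin{theorem}\label{thm:main}
Let $f$ satisfy {\rm(F1)--(F3)}, and let $\sigma$ be Lipschitz, strictly monotone and subject to \eqref{eq:log}. Fix $w_0\in\RR^m$ and $B_x,B_w>0$. There exist $c_0\in\RR$, $c_1>0$, $\kappa<\infty$ and a sequence $(\ell_n)\subset T(\RR^{m+1})^{m\times d}$ such that, for all $(x,w)\in\cD(B_x)$, equation \eqref{eq:target} has a unique solution $y$, equation \eqref{eq:sig} with $\ell=\ell_n$ has a unique solution $y^{(n)}$, and
\[
\|y^{(n)}-y\|_1\le\kappa/n .
\]
In particular, $y^{(n)}\to y$ in the $\beta$-H\"older norm, uniformly over $\cD(B_x)$.
\end{theorem}

\begin{proof}
Take $R$ and $\kappa$ from Proposition \ref{prop:compare}, and any $M>\sup_{K_R}|f|$. Since $\sigma$ is continuous and strictly monotone, we can choose $c_0\in\RR$ and $c_1>0$ so that $\rho=c_0+c_1\sigma$ maps $[-1,1]$ homeomorphically onto $[-M,M]$. Each $h^{ij}=(\rho|_{[-1,1]})^{-1}\circ f^{ij}$ is then continuous on $K_R$. Approximate the $h^{ij}$ by Lemma \ref{lem:dense}. As $\rho$ is Lipschitz, this gives fields $g_n$ of the form \eqref{eq:field}, and corresponding $\ell_n$, with
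\[
\sup_{K_R}|g_n-f|\le1/n .
\]

Let $(x,w)\in\cD(B_x)$. By Lemma \ref{lem:ode} there is a unique solution $y^{(n)}$ for $g_n$. By Proposition \ref{prop:compare}, $y^{(n)}\in H_R$ and $\|y^{(n)}-y^{(k)}\|_1\le\kappa(1/n+1/k)$. So $y^{(n)}$ converges in the $\alpha$-H\"older norm to some $y\in H_R$, and $\|y^{(n)}-y\|_1\le\kappa/n$. By \eqref{eq:lip},
\[
\sup_t|g_n(t,y^{(n)})-f(t,y)|\le1/n+L_R[y^{(n)}-y]_{T_1}\longrightarrow0 .
\]
Passing to the limit in \eqref{eq:sol} shows that $y$ solves \eqref{eq:target}. It is the only solution, by Proposition \ref{prop:compare} with $g=\tilde g=f$ and $\varepsilon=\tilde\varepsilon=0$. Finally, $y^{(n)}_0=y_0$ and $\|y^{(n)}-y\|_\beta\le T_1^{1-\beta}\kappa/n$.
\end{proof}

\begin{remark}
Every pair of data lies in $\cD(B_x)$ for suitable $w_0$, $B_w$ and $B_x$. Taking $\sigma=\arctan$, we have therefore also proved the global existence and uniqueness theorem \cite[Theorem 3.1]{CCHH}.
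\end{remark}

The approximating solutions never leave $K_R$. On bounded sets of data, the behavior of $\sigma$ at infinity is therefore irrelevant.

\begin{corollary}\label{cor:activation}
Theorem \ref{thm:main} holds for every locally Lipschitz $\sigma$ that is strictly monotone on some nondegenerate interval. In particular, the equations $\dd y_t=\langle\ell,S(\hat y)_{0,t}\rangle\dd x_t$, with no activation, have the same approximation property.
\end{corollary}

\begin{proof}
An affine change in the argument of $\sigma$ can be absorbed into $\ell$, so assume $\sigma$ is strictly monotone on $[-2,2]$. Extend $\sigma|_{[-2,2]}$ to a bounded, Lipschitz, strictly monotone function $\tilde\sigma$. Run the preceding proof with $\tilde\sigma$, choosing the polynomial functionals within distance $1$ of the $h^{ij}$ on $K_R$. They take values in $[-2,2]$ on $K_R$, so $y^{(n)}\in H_R$ also solves the equation with $\sigma$. It is the only solution by Lemma \ref{lem:ode}. When $\sigma$ is the identity, $c_0$ and $c_1$ can be absorbed into $\ell$ as well.
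\end{proof}

We finish with approximation over all controls. Consider weights $\psi(x)=\eta(|x_0|+\|x\|_1)$, where $\eta:[0,\infty)\to(0,\infty)$ is continuous, increasing and unbounded. Their nonempty sublevel sets are closed balls in the Lipschitz norm. As in Lemma \ref{lem:compact}, these are compact in the $\gamma$-H\"older topology for every $\gamma<1$. Thus $\psi$ makes the Lipschitz controls, with any of these topologies, a weighted space in the sense of \cite{CCHH,CST}.

\begin{theorem}\label{thm:global}
Let $f,\sigma,w_0,B_w$ be as in Theorem \ref{thm:main}. There is a weight $\psi$ as above such that, for every $\delta>0$, one can choose $\ell\in T(\RR^{m+1})^{m\times d}$, $c_0\in\RR$ and $c_1>0$ for which the solution $y^{\mathrm{Sig}}$ of \eqref{eq:sig} satisfies
\[
\sup_{x,w}\frac{\|y-y^{\mathrm{Sig}}\|_\beta}{\psi(x)}<\delta .
\]
The supremum is over all Lipschitz controls $x$ and all histories $w$ starting at $w_0$ with $[w]_{T_0}\le B_w$. If $f$ and $\sigma$ are bounded, any $\eta$ as above with $\eta(r)/r\to\infty$ will do.
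\end{theorem}

\begin{proof}
For each $n\ge1$, the proof of Theorem \ref{thm:main} with $B_x=n$ gives a field \eqref{eq:field} whose solution $z^{(n)}$ satisfies $\|y-z^{(n)}\|_\beta\le1/n$ on $\cD(n)$. By Lemma \ref{lem:ode}, $z^{(n)}$ is defined for all data. Put
\[
E_n(r)=\sup_{\cD(r)}\|y-z^{(n)}\|_\beta .
\]
This is nondecreasing in $r$, and finite by Proposition \ref{prop:compare} and Lemma \ref{lem:ode}. It suffices to find $\eta$ with $\sup_rE_n(r)/\eta(r)\to0$. Define
\[
\phi(r)=1+r+r\sum_{1\le n\le r}E_n(r),\qquad\eta(r)=\int_r^{r+1}\phi(s)\dd s .
\]
The function $\phi$ is finite and increasing, so $\eta$ is continuous and increasing, with $\eta\ge\phi$. For $r\le n$ we have $E_n(r)/\eta(r)\le1/n$. For $r>n$ we have $E_n(r)/\eta(r)\le1/r<1/n$. This proves the first claim.

If $f$ and $\sigma$ are bounded, take the same $M>\sup_\Lambda|f|$, and hence the same $c_0,c_1$, for every $n$. All the vector fields then share one bound, so $E_n(r)\le C'r$ with $C'$ independent of $n$. For any $\eta$ with $\eta(r)/r\to\infty$,
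\[
\sup_r\frac{E_n(r)}{\eta(r)}\le\max\Big\{\frac1{n\,\eta(0)},\ C'\sup_{r>n}\frac r{\eta(r)}\Big\}\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{remark}
In the unbounded case, the statement of \cite[Theorem 4.11]{CCHH} asserts that a weight exists, and this is what we prove. Our weight is independent of $\delta$, but it is not given by a closed formula.
\end{remark}

\appendix
\section{Auxiliary Results}\label{app}

The classical theorems used above are the following.
\begin{enumerate}[(a)]
\item \emph{Arzel\`a--Ascoli} \cite[Theorem 7.25]{Rudin}. A bounded, equicontinuous subset of $C([0,T_1],\RR^q)$ is relatively compact.
\item \emph{Stone--Weierstrass} \cite[Theorem 7.32]{Rudin}. If $K$ is a compact metric space, every subalgebra of $C(K,\RR)$ that contains the constants and separates points is dense.
\item \emph{Gr\"onwall} \cite[Chapter I]{Hale}. If $\varphi$ is continuous, $B\ge0$ and $\varphi(t)\le A+B\int_{T_0}^t\varphi(s)\dd s$ on $[T_0,\tau]$, then $\varphi(t)\le Ae^{B(t-T_0)}$ there.
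\item \emph{Picard--Lindel\"of, in Carath\'eodory's form} \cite[Section I.5]{Hale}. Let $V:[T_0,T_1]\times\RR^q\to\RR^q$ be measurable in $t$. Suppose that on bounded sets $V$ is bounded and is Lipschitz in $Z$, uniformly in $t$. Then $\dot Z_t=V(t,Z_t)$ has at most one absolutely continuous solution with a given value at $T_0$. If also $|V(t,Z)|\le A(1+|Z|)$, the solution exists on $[T_0,T_1]$, and $1+|Z_t|\le(1+|Z_{T_0}|)e^{AT_1}$ by (c).
\end{enumerate}

\end{document}
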